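\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\def\epsilon{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\lra{\longrightarrow}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\id{\mathrm{id}}
\def\qsym{{\sf QSymm}}
\def\nsym{{\sf NSymm}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[$\qsym$ by differentiation]
{The Ditters conjecture by differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ring $\qsym$ of quasisymmetric functions is known to be a polynomial
ring over the integers, with generators indexed on Lyndon words. We give
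a short self-contained proof. A candidate set of generators satisfies no
relation modulo a prime~$p$, because a relation of least degree could
either be differentiated or have its $p$th root extracted. This one fact
implies both that the candidates are independent and that they generate.
We use no structure theorem for Hopf algebras, no $\lambda$-operations
and no analysis of shuffle products.
\end{abstract}

\maketitle

\section*{Introduction}

We begin with the two Hopf algebras involved. The algebra $\nsym$ is the
free associative ring $\Z\langle Z_1,Z_2,\ldots\rangle$, with the
multiplicative and cocommutative coproduct determined by
\[
\Delta(Z_n)=\sum_{i+j=n}Z_i\otimes Z_j,\qquad Z_0=1.
\]
We give $Z_n$ degree~$n$; in the topological convention of~\cite{BR} all
degrees are doubled. The graded dual of $\nsym$ is the commutative Hopf
algebra $\qsym$ of \emph{quasisymmetric functions}. It has a $\Z$-basis of
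\emph{words} $[a_1,\ldots,a_r]$ in the positive integers, dual to the
monomials $Z_{a_1}\cdots Z_{a_r}$. Such a word has \emph{degree}
$a_1+\ldots+a_r$, and the empty word is the unit. The coproduct is the
ring homomorphism
\[
\Delta[a_1,\ldots,a_r]
=\sum_{i=0}^r[a_1,\ldots,a_i]\otimes[a_{i+1},\ldots,a_r],
\]
and the counit $\epsilon$ takes the coefficient of the empty word. For a
commutative ring $R$ we put $\qsym(R)=\qsym\otimes R$.

The \emph{Ditters conjecture}, which goes back to~\cite{D}, says that
$\qsym$ is a polynomial ring. It was first proved by Hazewinkel~\cite{H1},
and it is our Theorem~\ref{thm:main}. The shortest proofs known to us are
of two kinds. Hazewinkel's argument in~\cite{H3} produces explicit
generators. It depends on the leading terms of products of Lyndon words,
on a $\lambda$-ring structure and on plethysm; see
\cite[chapter~6]{GR} for a detailed treatment. Baker and
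Richter~\cite[section~2]{BR} apply Borel's structure theorem for Hopf
algebras~\cite[theorem~7.11]{MM} over $\Q$ and over every $\F_p$, exclude
truncations because $p$th powers do not vanish, and then prove a gluing
result to return to~$\Z$. Kuhn~\cite{K} extends their argument to other
quasi-shuffle algebras.

Our proof is closest to that of Baker and Richter, and we take from them
the idea that non-vanishing of $p$th powers is the decisive property. The
simplification comes from choosing the generators over $\Z$ at the outset,
together with derivations dual to them. The structure theorem is then
replaced by one use of the chain rule, and the gluing result by the
cancellation of a prime from an equation. The only outside result needed
is that a finitely generated torsion-free abelian group is free.

\bigskip

In Section~\ref{sec:props} we establish the two properties of $\qsym$
that we use. Section~\ref{sec:proof} contains the proof of the conjecture.
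Lyndon words appear only in Subsection~\ref{subsec:lyndon}, where we count
the generators.

\section{Powers and derivations in $\qsym$}
\label{sec:props}

Both lemmas in this section are standard, and we include their proofs.
We write $H=\qsym$ and let $H_n$ be its part of degree~$n$. This is a free
abelian group of finite rank, and $H_0=\Z$. For $n\geq1$ the
\emph{decomposables} of degree $n$ form the subgroup
\[
D_n=\sum_{0<i<n}H_i\cdot H_{n-i}\subseteq H_n.
\]

\begin{lem}\label{lem:powers}
Let $p$ be a prime. If $h\in H/pH$ is non-zero, then so is $h^p$.
\end{lem}
\begin{proof}
Let $x_1,\ldots,x_N$ be central variables. The series
$Z(x)=\sum_{i\geq0}Z_ix^i$ is group-like, hence so is
$Z(x_1)\cdots Z(x_N)$. Pairing with this product is therefore a ring
homomorphism
\[
\rho\colon H/pH\lra\F_p[x_1,\ldots,x_N],\qquad
[a_1,\ldots,a_r]\longmapsto
\sum_{i_1<\ldots<i_r}x_{i_1}^{a_1}\cdots x_{i_r}^{a_r}.
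\]
For $r\leq N$, the coefficient of $x_1^{a_1}\cdots x_r^{a_r}$ in $\rho(h)$
is that of $[a_1,\ldots,a_r]$ in~$h$. So for large $N$ we have
$\rho(h)\neq0$, and then $\rho(h^p)=\rho(h)^p\neq0$.
\end{proof}

The next lemma is the usual extension of a tangent vector at the identity
of a group to an invariant vector field; compare~\cite[chapter~11]{W}.

\begin{lem}\label{lem:derivations}
Let $n\geq1$ and let $\xi\colon H_n/D_n\lra\Z$ be a homomorphism. Then there
is a derivation $\partial\colon H\lra H$ which agrees with $\xi$ on $H_n$
and vanishes on $H_m$ for $m<n$.
\end{lem}
\begin{proof}
Regard $\xi$ as a map $H\lra\Z$ which is zero outside degree~$n$. It kills
$1$ and every product of two elements of positive degree, so
\[
\xi(ab)=\xi(a)\epsilon(b)+\epsilon(a)\xi(b)\qquad(a,b\in H).
\]
Set $\partial=(\id\otimes\xi)\Delta$. Since $\Delta$ is multiplicative and
$(\id\otimes\epsilon)\Delta=\id$, this identity gives
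$\partial(ab)=\partial(a)b+a\partial(b)$. If $h\in H_m$ with $m\leq n$,
then $\Delta(h)$ is $1\otimes h$ plus terms whose right factors have degree
less than~$n$. Hence $\partial(h)=\xi(h)$.
\end{proof}

\section{A short proof of the Ditters conjecture}
\label{sec:proof}

We now prove the main theorem of~\cite{BR}, with the indexing on Lyndon
words (see Definition~\ref{defn:lyndon}) valid over~$\Z$.

\begin{thm}\label{thm:main}
The ring $\qsym$ is a polynomial ring over $\Z$ on homogeneous generators,
and the generators of degree $n$ can be indexed on the Lyndon words of
degree~$n$. Consequently the same is true of $\qsym(R)$ over any
commutative ring~$R$, and in particular of $\qsym(\Q)$.
\end{thm}

For each $n\geq1$, choose a finite set $Y_n\subseteq H_n$ lifting a basis
of the free abelian group
\[
(H_n/D_n)/\text{torsion},
\]
and let $Y$ be the union of the $Y_n$. Take an indeterminate $X_y$ of
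degree $\deg y$ for each $y\in Y$, and consider the map of graded rings
\[
\varphi\colon\Z[X_y\;|\;y\in Y]\lra H,\qquad X_y\longmapsto y.
\]
We will show that $\varphi$ is injective modulo every prime, deduce that
it is an isomorphism, and finally count the elements of~$Y_n$.

Applying Lemma~\ref{lem:derivations} to the coordinate functions of the
chosen bases, we obtain for each $y\in Y$ a derivation $\partial_y$ of $H$
with
\begin{equation}\label{eqn:dual}
\partial_y(y)=1,\qquad
\partial_y(z)=0\quad\text{if $z\in Y$, $z\neq y$ and $\deg z\leq\deg y$}.
\end{equation}
Being additive, these derivations pass to $H/pH$.

\begin{prop}\label{prop:modp}
For every prime $p$, the reduction
$\bar\varphi\colon\F_p[X_y\;|\;y\in Y]\lra H/pH$ of $\varphi$ is injective.
\end{prop}
\begin{proof}
Otherwise let $f$ be a non-zero homogeneous element of the kernel of least
degree. This degree is positive because $H_0/pH_0=\F_p$. Write
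$f_z=\partial f/\partial X_z$.

Suppose that some $f_y$ is non-zero, and choose such a $y$ of greatest
degree. The chain rule gives
\[
0=\partial_y(\bar\varphi(f))
 =\sum_{z\in Y}\bar\varphi(f_z)\,\partial_y(z)
 =\bar\varphi(f_y),
\]
since $f_z=0$ when $\deg z>\deg y$, and~\eqref{eqn:dual} applies to the
other terms. But $f_y$ is homogeneous of smaller degree than $f$, which is
a contradiction.

So all the $f_y$ vanish. Then every exponent occurring in $f$ is divisible
by~$p$, and as the coefficients lie in $\F_p$ we have $f=g^p$, where $g$
is non-zero and homogeneous of smaller degree. Now $\bar\varphi(g)^p=0$,
so $\bar\varphi(g)=0$ by Lemma~\ref{lem:powers}. This is again a
contradiction.
\end{proof}

\begin{prop}\label{prop:integral}
The map $\varphi$ is an isomorphism.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:modp}, a prime which divides $\varphi(f)$ also
divides~$f$. Thus an element of the kernel is divisible by every prime,
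and so is zero.

The image contains $H_0$. Let $n\geq1$ and assume that it contains $H_m$
for all $m<n$. Then it contains $D_n$ as well as $Y_n$, so by the choice
of $Y_n$ every $h\in H_n$ has a positive multiple in the image. Let
$kh=\varphi(f)$ be the least such multiple. If a prime $p$ divided $k$, we
would have $f=pg$ for some $g$, and hence $(k/p)h=\varphi(g)$ because $H$
is torsion-free. Therefore $k=1$.
\end{proof}

This proves that $\qsym$ is polynomial. The remaining assertion of
Theorem~\ref{thm:main}, on the number of generators, is
Proposition~\ref{prop:count} below.

\begin{rem}\label{rem:credit}
Proposition~\ref{prop:modp} takes the place of Borel's theorem, and its
technique is classical. Applying the coproduct to a relation underlies the
theorems of Hopf and Borel~\cite[section~7]{MM}, and differentiating
relations along invariant derivations is familiar from Cartier's theorem
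and the theory of finite group schemes~\cite[chapters~11 and~14]{W}. An
induction on degree against a torsion cokernel, as in
Proposition~\ref{prop:integral}, occurs for exterior algebras in
\cite[proposition~9.1]{F}. What we add is the choice of $Y$ modulo
torsion, which makes one family of derivations serve for all primes. We
then never have to compare indecomposables over different fields, and the
absence of torsion in $H_n/D_n$ comes out as a consequence.
\end{rem}

\begin{rem}\label{rem:explicit}
Unlike~\cite{H3}, the argument gives no closed formula for the generators,
but it shows that any choice of the sets $Y_n$ will do. For instance, $D_2$
is spanned by $[1][1]=2[1,1]+[2]$, and $D_3$ is spanned by
\[
[1][2]=[1,2]+[2,1]+[3],\qquad
[1][1,1]=3[1,1,1]+[1,2]+[2,1].
\]
So $[1]$, $[1,1]$, $[1,2]$, $[1,1,1]$ can be taken as the generators of
degree at most three.
\end{rem}

\subsection{Counting generators by Lyndon words}
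\label{subsec:lyndon}

Here juxtaposition of words means concatenation. We order words
lexicographically: $u<v$ if $u$ is a proper left factor of $v$, or if $u$
has the smaller letter at the first position where they differ.

\begin{defn}\label{defn:lyndon}
A non-empty word $w$ is a \emph{Lyndon word} if $w<v$ whenever $w=uv$ with
$u$ and $v$ non-empty.
\end{defn}

We need only the factorization theorem of Chen, Fox and
Lyndon~\cite{CFL}. For completeness we give the standard proof.

\begin{lem}\label{lem:cfl}
Every word is uniquely of the form $w_1\cdots w_k$ with $k\geq0$ and Lyndon
words $w_1\geq\ldots\geq w_k$.
\end{lem}
\begin{proof}
We use induction on length, the empty word being clear. Let $w=w'v$, where
$v$ is the least non-empty right factor of $w$. Then $v$ is Lyndon.

For existence, factor $w'=w_1\cdots w_k$. We must check that $w_k\geq v$
if $k\geq1$, so suppose that $w_k<v$. If $w_k$ is not a left factor of
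$v$, then $w_kv<v$. If $v=w_ku$, then $v<u$ because $v$ is Lyndon, and
again $w_kv<w_ku=v$. Both cases contradict the choice of~$v$.

For uniqueness, let $w=w_1\cdots w_k$ be any factorization as in the
statement. A non-empty right factor of $w$ begins with a non-empty right
factor $u$ of some $w_j$, so it is at least $u\geq w_j\geq w_k$. Hence
$w_k=v$, and the other factors are determined by~$w'$.
\end{proof}

\begin{prop}\label{prop:count}
The cardinality of $Y_n$ is the number $\ell_n$ of Lyndon words of
degree~$n$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:integral}, the rank of $H_m$ is the number of
monomials of degree $m$ in the~$X_y$. It is also the number of words of
degree $m$, which by Lemma~\ref{lem:cfl} is the number of multisets of
Lyndon words of total degree~$m$. Thus
\[
\prod_{n\geq1}(1-t^n)^{-|Y_n|}
=\sum_{m\geq0}(\rank H_m)\,t^m
=\prod_{n\geq1}(1-t^n)^{-\ell_n}.
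\]
If the exponents agree for all indices below $n$, we cancel those factors
and compare coefficients of $t^n$ to obtain $|Y_n|=\ell_n$.
\end{proof}

Propositions~\ref{prop:integral} and~\ref{prop:count} give
Theorem~\ref{thm:main} over $\Z$, and tensoring with $R$ gives the general
case.

\end{document}
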